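# Boundary triples for Keldysh operators with an arbitrary variable exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monard and Zou constructed traces and boundary triples for rotation-invariant Keldysh operators on the disk with a constant exponent $\gamma\in(-1,1)$. We extend their two main theorems to every compact manifold with boundary and every smooth real exponent $\gamma(y)$. The exponent may meet or cross the critical values $-1,0,1$ in any manner, which the existing theory of variable indicial roots excludes. Boundary data live on the open set $\{|\gamma|<1\}$. We determine the exact ranges and kernels of the traces on the energy space, the Friedrichs domain and the maximal domain.

## 1. Introduction

### 1.1 The operators

Let $M$ be a smooth compact manifold with boundary $Y$, where $\dim Y=d\ge1$, and let $x$ be a boundary defining function. Let $\mathbf p$ be a smooth real quadratic form on $T^*M$, positive definite over the interior $M^\circ$. Assume that near $Y$
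$$\mathbf p=x\,p_{00}\,\xi^2+2x\sum_j p_{0j}\,\xi\eta_j+\sum_{i,j}p_{ij}\,\eta_i\eta_j,\qquad p_{00}>0,\quad (p_{ij})>0,$$
with smooth coefficients and $\xi$ dual to $x$. Let $\mu=x^\Gamma\mu_0$, where $\mu_0$ is a smooth positive density and $\Gamma\in C^\infty(M;\mathbb R)$. For real $V\in L^\infty(M)$ we study
$$\mathcal Lf=-\operatorname{div}_\mu(\mathbf p\,df)+Vf\quad\text{in }L^2(M,\mu),\qquad \gamma:=\Gamma|_Y .$$
Write $D_{\min}\subset D_F\subset D_{\max}$ for the domains of the closure, the Friedrichs extension $\mathcal L_F$, and the adjoint of $\mathcal L|_{C_c^\infty(M^\circ)}$. They carry graph norms.

The operators of [MZ] are the case where $M$ is the disk, $x=1-|z|^2$, $\Gamma$ and $V$ are constant, and $\mathbf p$ is a specific rotation-invariant form. Variable exponents $\gamma>-1$ occur in the Kimura operators of Epstein and Mazzeo [EM].

### 1.2 Previous results

- **Monard and Zou [MZ]** prove essential self-adjointness on the disk for constant $|\gamma|\ge1$. For constant $|\gamma|<1$, their first main theorem identifies the Dirichlet traces of a renormalised energy space as $H^{|\gamma|}$, or a logarithmic space if $\gamma=0$. Their second identifies $D_F/D_{\min}$ with $H^{1-|\gamma|}$ and $D_{\max}/D_F$ with its dual. Both come with Green identities.
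- **Gannot [Ga]** treats Bessel operators of constant order $|\gamma|>0$ on manifolds. **Mazzeo and Vertman [MV]** treat edge operators with constant indicial roots in the critical range.
- **Krainer and Mendoza [KM]** allow variable indicial roots for general second-order wedge operators. They identify $D_F/D_{\min}$ with a variable-order Sobolev space of sections of a trace bundle. They assume that no indicial root lies on any of three critical lines. For the model operator of Section 3, this means that $\gamma$ never takes the values $-1,0,1$.
- **Nenciu and Nenciu [NN]** give sufficient conditions for essential self-adjointness with variable exponents on Euclidean domains. In our setting their condition is $|\Gamma|\ge1$ near the boundary.
- Traces for Muckenhoupt weights and for variable power weights are studied in [T] and [CR]. The weight arising below is not Muckenhoupt where $\gamma=0$, and not even integrable where $|\gamma|\ge1$.

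**What is new.** For the scalar operators above we remove every restriction on the values of $\gamma$. Two difficulties arise. At $\gamma=0$ the indicial roots collide, and the root selected by $\mathcal L_F$ need not be smooth. At $|\gamma|=1$ the number of boundary conditions jumps, so there is no trace bundle. We assume nothing about the level sets of $\gamma$. To my knowledge, the trace spaces were not known even for a single transversal crossing of a critical value.

### 1.3 Normal form and trace spaces

In the variable $r=\sqrt x$, the form $\mathbf p$ is a smooth Riemannian cometric on $(-r_0,r_0)\times Y$, invariant under $r\mapsto-r$. In Fermi coordinates $(t,y)$ the metric is $dt^2+h_t$ and the reflection is $t\mapsto -t$. Thus $\Gamma$ and $r/t$ are smooth and even in $t$. It follows that $\mu$ is $t^{1+2\Gamma}$ times a smooth, positive, reflection-invariant density. Taylor's formula gives
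$$\mu=\rho\,dt\,dy,\qquad \rho=t^{1+2\gamma(y)}e^{\beta},\qquad \beta=t^2\beta_1+t^2(\log t)\beta_2, \tag{1}$$
with $\beta_1,\beta_2$ smooth and $dy$ a smooth positive density on $Y$. After multiplying $\mathcal L$ by a positive constant, we may assume that these coordinates are valid for $t\le1$.

A prime denotes $\partial_t$, and $\ell=\log(1/t)$. On $Y$, let $\nabla$ be the $h_0$-gradient and $\operatorname{div}$ the $dy$-divergence. Let $R(y,y')$ be the minimum of $1$ and the $h_0$-distance. Put
$$\Delta=-\operatorname{div}\nabla\ge0,\qquad S_t=e^{-t^2\Delta},$$
$$\nu=|\gamma|,\qquad \sigma=1-\nu,\qquad \kappa=(1-\gamma^2)_+,\qquad \Omega=\{\nu<1\}.$$
On $\Omega$ we have $\sigma\le\kappa\le2\sigma$. Functions on $\Omega$ are extended by zero to $Y$.

Define spaces $\mathcal N$ and $\mathcal E$ of functions on $\Omega$ by finiteness of the norms
$$\|a\|_{\mathcal N}^2=\int_\Omega\kappa|a|^2dy+[\kappa a]^2,\qquad [G]^2:=\int_0^1\!\!\int_Y t^{-2\sigma(y)}|G-S_tG|^2\,dy\,\frac{dt}t,$$
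$$\|g\|_{\mathcal E}^2=\int_\Omega\omega|g|^2dy+\iint_{Y\times Y}\frac{|g(y)-g(y')|^2}{R(y,y')^{d+2\nu(y)}}\,dy\,dy',\qquad \omega:=\frac1\kappa+\mathbf 1_{\{\gamma>0\}}\frac{|\nabla\gamma|^2}{\kappa^3}.$$
Both are Hilbert spaces containing $C_c^\infty(\Omega)$, and $|\int a\bar g\,dy|\le\|a\|_{\mathcal N}\|g\|_{\mathcal E}$. Hence $\mathcal E\subset\mathcal N^*$ and $\mathcal N\subset\mathcal E^*$, injectively and densely. Here a star denotes the antidual.

For constant $\gamma\in(-1,1)$ we have $\mathcal N=H^{1-|\gamma|}$. Likewise $\mathcal E=H^{|\gamma|}$ if $\gamma\neq0$, and $\mathcal E$ is the logarithmic space if $\gamma=0$. These are the spaces of [MZ].

### 1.4 Results

**Theorem 1 (operator domains).** *Let $\gamma$ be any smooth real function.*

*(a) For $f\in D_F$, the limit $\tau_Nf=\lim_{t\to0}t^{\gamma-\nu}f$ exists a.e. on $\Omega$. The map $\tau_N:D_F\to\mathcal N$ is bounded and onto, and*
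$$\ker\tau_N=D_{\min}=\{f\in D_F:\ f/(t^2\ell)\in L^2(\{t<\tfrac12\},\mu)\}.$$

*(b) There is a unique map $\tilde\tau_D:D_{\max}\to\mathcal N^*$ such that*
$$(f,\mathcal L\psi)-(\mathcal Lf,\psi)=\langle\tilde\tau_Df,\tau_N\psi\rangle\qquad(\psi\in D_F). \tag{2}$$
*It is bounded and onto, with kernel $D_F$.*

*(c) Fix a real $\lambda\notin\operatorname{spec}\mathcal L_F$ and put $f_F=(\mathcal L_F-\lambda)^{-1}(\mathcal L-\lambda)f$. The map $f\mapsto(\tilde\tau_Df,\tau_Nf_F)$ sends $D_{\max}$ onto $\mathcal N^*\times\mathcal N$, with kernel $D_{\min}$. For $f,\psi\in D_{\max}$,*
$$(\mathcal Lf,\psi)-(f,\mathcal L\psi)=\overline{\langle\tilde\tau_D\psi,\tau_Nf_F\rangle}-\langle\tilde\tau_Df,\tau_N\psi_F\rangle .$$

After the Riesz identification $\mathcal N^*\cong\mathcal N$, part (c) is a boundary triple. It parametrises all self-adjoint extensions by self-adjoint relations in $\mathcal N$ [BHS, Ch. 2].

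To define the energy space, put $\gamma_-=\max(-\gamma,0)$ and
$$\phi=\frac1{c(y)}\int_t^1\frac{ds}{\rho(s,y)},\qquad c=1+2\gamma_-\int_0^1s^{2\gamma_--1}\big(e^{-\beta(s,y)}-1\big)\,ds .$$
The function $c$ is positive and Lipschitz. It is chosen so that $\phi\sim\int_t^1s^{-1-2\gamma}ds$ as $t\to0$, for every $y$. Let $\mathcal H$ consist of the $f\in H^1_{\rm loc}(M^\circ)$ with finite norm
$$\|f\|_{\mathcal H}^2=\|f\|^2+\int_{t<1/2}\big(\phi^2|(f/\phi)'|^2+|d_yf|^2_{h_t}\big)d\mu+\int_{M\setminus\{t<1/2\}}\mathbf p(df,d\bar f)\,d\mu .$$
Following [MZ], define the renormalised form
$$\mathfrak t[f]=\|f\|_{\mathcal H}^2+((V-1)f,f)+\int_Y\Big(\frac{\rho\phi'}{\phi}|f|^2\Big)(\tfrac12,y)\,dy .$$
Put $\mathcal W=\mathcal H\cap D_{\max}$, with the intersection norm.

**Theorem 2 (energy space).** *Let $\gamma$ be any smooth real function.*

*(a) For $f\in\mathcal H$, the limit $\tau_Df=\lim_{t\to0}f/\phi$ exists a.e. on $Y$ and vanishes a.e. off $\Omega$. The map $\tau_D:\mathcal H\to\mathcal E$ is bounded and onto. Its kernel is the closure of $C_c^\infty(M^\circ)$.*

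*(b) The map $\tau_N$ extends from $D_F$ to a bounded surjection $\mathcal W\to\mathcal E^*$ such that*
$$(\mathcal Lf,\psi)=\mathfrak t[f,\psi]+\langle\tau_Nf,\tau_D\psi\rangle\qquad(f\in\mathcal W,\ \psi\in\mathcal H). \tag{3}$$
*The space $\mathcal W$ is dense in $D_{\max}$, and $\tilde\tau_D=\tau_D$ on $\mathcal W$.*

*(c) For $\lambda\notin\operatorname{spec}\mathcal L_F$ and $g\in\mathcal E$, there is a unique $f\in\mathcal W$ with $\mathcal Lf=\lambda f$ and $\tau_Df=g$. The Dirichlet-to-Neumann map $\Lambda(\lambda)g=\tau_Nf$ is bounded from $\mathcal E$ to $\mathcal E^*$. For each sufficiently negative $\lambda$ it is an isomorphism, and $-\langle\Lambda(\lambda)g,g\rangle\asymp\|g\|_{\mathcal E}^2$.*

**Corollary 3.** *(i) $\mathcal L$ is essentially self-adjoint if and only if $|\gamma|\ge1$ on $Y$.*

*(ii) For every bounded self-adjoint $\Theta$ on $L^2(\Omega)$, the operator $\mathcal L$ is self-adjoint and semibounded on $\{f\in\mathcal W:\tau_Nf=\Theta\tau_Df\}$.*

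*(iii) Suppose $\nu_*=\min|\gamma|<1$, and fix a sufficiently negative $\lambda$. The operator in $L^2(\Omega)$ defined by the form of $-\Lambda(\lambda)$ has discrete spectrum $s_1\le s_2\le\cdots$. For $j\ge2$,*
$$s_j\asymp\log j\quad\text{if }\nu_*=0,\qquad\quad j^{2\nu_*/d}\lesssim s_j\lesssim j^{2\nu_*/d}(\log j)^{2\nu_*}\quad\text{if }\nu_*>0.$$

Thus a single zero of $\gamma$ makes the Dirichlet-to-Neumann eigenvalues grow only logarithmically.

Crossing $\pm1$ has a different effect. Let $0<\alpha<1$, and let $\zeta$ be a cutoff to a sufficiently small neighbourhood of a point where $|\gamma|=1$ and $\nabla\gamma\ne0$. Then $\zeta\kappa^{-\alpha}\in\mathcal N$, because $\zeta\kappa^{1-\alpha}$ is Hölder continuous of an order exceeding $\sigma$ near its support. So Neumann traces of functions in $D_F$ need not lie in $L^2(\Omega)$.

The factorisation in Section 3 is the twisted derivative of Warnick [W] and Gannot [Ga]. The abstract duality arguments follow [MZ] and [BHS]. Lifting boundary data by semigroup averages is a classical device of trace theory. The main work is to obtain estimates that are uniform through the critical values.

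## 2. Tools

Constants implicit in $\lesssim$ and $\asymp$ are uniform in $t$ and $y$. We write $\|\cdot\|_Y$ for the norm of $L^2(Y)$.

We use Hardy's inequalities in two forms. In $L^2((0,T),dt/t)$, for $p>0$ and $T\le\infty$,
$$\Big\|\int_0^t(s/t)^pF(s)\frac{ds}s\Big\|,\quad \Big\|\int_t^T(t/s)^pF(s)\frac{ds}s\Big\|\ \le\ \frac1p\|F\|. \tag{4}$$
In $L^2((0,\infty),dz)$,
$$\Big\|\frac1z\int_0^zF\Big\|,\quad\Big\|\int_z^\infty F(s)\frac{ds}s\Big\|\ \le\ 2\|F\|. \tag{5}$$

Let $\chi_n=\chi(\ell/n)$, where $\chi$ is smooth, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$. Then
$$|t\chi_n'|+|t^2\chi_n''|\lesssim\ell^{-1}\mathbf 1_{\{\ell\ge n\}}. \tag{6}$$

The kernel of $S_t$ satisfies the classical Gaussian estimates on a closed manifold (see, e.g., [Gr]):
$$|\nabla_y^jS_t(y,y')|\lesssim t^{-d-j}e^{-R(y,y')^2/(Ct^2)},\qquad j\le2,\quad 0<t\le1. \tag{7}$$
Since $\nu$ is Lipschitz and $t^{-CR}=(R/t)^{CR}R^{-CR}$, there is an $N$ such that
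$$t^{-|\nu(y)-\nu(y')|}\lesssim(1+R(y,y')/t)^N,\qquad 0<t\le1. \tag{8}$$

**Lemma 4.** *Let $G\in L^2(Y)$. For any measurable family $G_t\in H^2(Y)$,*
$$[G]^2\lesssim\|G\|_Y^2+\int_0^{1/2}\Big(\|t^{-\sigma}(G-G_t)\|_Y^2+\|t^{2-\sigma}\Delta G_t\|_Y^2\Big)\frac{dt}t. \tag{9}$$
*Moreover,*
$$\int_0^1\|t^{2-\sigma}\Delta S_tG\|_Y^2\frac{dt}t+\int_0^1t^{1/4}\|t^\nu\nabla S_tG\|_Y^2\,dt\lesssim\|G\|_Y^2+[G]^2. \tag{10}$$

*Proof.* By (7), (8) and Schur's test, the operators $S_r$ for $r\le t$ and $Q_t=t^2\Delta S_t$ are uniformly bounded on $L^2(t^{-2\sigma}dy)$. So (9) follows from
$$G-S_tG=(1-S_t)(G-G_t)+\int_0^t2rS_r\Delta G_t\,dr.$$

For (10), put $I_\delta^2=\int_\delta^1\|t^{-\sigma}Q_tG\|_Y^2\,dt/t$, which is finite for $\delta>0$. We have $Q_tG=Q_t(G-S_tG)+\frac12Q_{\sqrt2t}G$ and $\sigma\le1$. Hence
$$I_\delta\le C([G]+\|G\|_Y)+2^{-1/2}I_\delta .$$
This bounds the first integral in (10), which equals $\int_0^1t\|t^\nu\Delta S_tG\|_Y^2dt$.

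Integration by parts on $Y$ gives $\|t^\nu\nabla F\|_Y^2\lesssim\|t^\nu\Delta F\|_Y\|F\|_Y+\ell^2\|F\|_Y^2$. Take $F=S_tG$, multiply by $t^{1/4}$ and apply Cauchy–Schwarz in $t$. This bounds the second integral. ∎

The functions $\nu$ and $\kappa$ have corners, which we smooth at a scale slightly finer than $t$. For $0<t\le\frac12$, put $\varepsilon=t^{5/4}$, $b=1-\gamma^2$, and
$$\nu_t=\sqrt{\gamma^2+\varepsilon^2},\qquad\kappa_t=\frac{b+\sqrt{b^2+\varepsilon^2}}2,\qquad\Xi=1+\frac{|\nabla\gamma|}{\sqrt{\gamma^2+\varepsilon^2}}+\frac{|\nabla b|}{\sqrt{b^2+\varepsilon^2}}.$$
Then $\nu_t\ge\nu$ and $\kappa_t\ge\kappa$. Differentiation gives, for $j=0,1,2$,
$$\begin{gathered}|(t\partial_t)^j(\nu_t-\nu)|+|(t\partial_t)^j(\kappa_t-\kappa)|\lesssim\varepsilon,\\ |\nabla\nu_t|+|\nabla\kappa_t|\lesssim1,\qquad|\Delta\nu_t|+|\Delta\kappa_t|\lesssim\Xi .\end{gathered} \tag{11}$$

**Lemma 5.** *For $F\in H^1(Y)$ we have $\|\Xi F\|_Y^2\lesssim t^{-5/4}\|F\|_Y\|F\|_{H^1(Y)}$.*

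*Proof.* For $p=\gamma$ and for $p=b$,
$$\int_Y\frac{\varepsilon|\nabla p|^2}{p^2+\varepsilon^2}|F|^2=-\int_Y\arctan(p/\varepsilon)\operatorname{div}(|F|^2\nabla p)\lesssim\|F\|_Y\|F\|_{H^1}.\qquad∎$$

## 3. Regularity of the Friedrichs domain

On $Z=(0,\infty)\times Y$, with measure $dt\,dy$, put
$$D=\partial_t-\frac{\nu+1/2}t,\qquad A=\Big(-\partial_t-\frac{\nu+1/2}t\Big)D=-\partial_t^2+\frac{\gamma^2-1/4}{t^2}.$$
Let $\mathcal Q=\{u\in L^2(Z):Du,\nabla u\in L^2\}$ and $q[u]=\|Du\|^2+\|\nabla u\|^2$.

For $u\in\mathcal Q$, the function $U=t^{-1/2}u$ satisfies $\partial_\ell U=-\nu U-t^{1/2}Du$. Hence $\partial_\ell|U|\le|t^{1/2}Du|$. By (5) and the ordinary trace inequality at $t=1$,
$$\int_{t<1/2}\frac{|u|^2}{t^2\ell^2}\lesssim q[u]+\|u\|^2. \tag{12}$$
By (6) and (12), $\chi_nu\to u$ in $\mathcal Q$. Cutting off at infinity and mollifying shows that $C_c^\infty(Z)$ is dense in $\mathcal Q$. So the Friedrichs extension $P_0$ of $A+\Delta$ has domain
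$$\mathcal D=\{u\in\mathcal Q:(A+\Delta)u\in L^2\},\qquad\|u\|_{\mathcal D}:=\|(P_0+1)u\|.$$

**Proposition 6.** *For $u\in\mathcal D$ we have $\|Au\|+\|\Delta u\|+\|t^{-1}Du\|\lesssim\|u\|_{\mathcal D}$.*

*Proof.* **Step 1: the normal direction.** Suppose $Du,Au\in L^2$, and put $w=t^{-1}Du$. For a.e. $y$ we have $(t^{\nu+1/2}Du)'=-t^{\nu+1/2}Au$. The constant of integration at $t=0$ vanishes, because $t^{-\nu-1/2}\notin L^2(0,1)$. By (4) with $p=1+\nu$,
$$\|w\|\le\|Au\|. \tag{13}$$
This argument applies to any exponent $\nu\ge0$.

**Step 2: a uniform estimate for a smooth exponent.** In this step replace $\nu$ by $\hat\nu=\sqrt{\gamma^2+\delta^2}$ in $D$ and $A$, where $0<\delta<1$. The form becomes $q[u]+\delta^2\|u/t\|^2$. By Hardy's inequality, $T=A+\Delta+1$ is then an isomorphism $H_0^1(Z)\to H^{-1}(Z)$. Let $F\in C_c^\infty(Z)$ and $u=u_\delta=T^{-1}F$. Then $q[u]+\|u\|^2\le\|F\|^2$.

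Let $\Phi_s$, $s\in\mathbb R^2$, be a composition of two flows on $Y$. By Hardy's inequality, $T_s=\Phi_s^*T(\Phi_s^*)^{-1}$ is smooth in $s$ as a map $H_0^1\to H^{-1}$. Thus $\Phi_s^*u=T_s^{-1}\Phi_s^*F$ is smooth with values in $H_0^1$. Tangential derivatives of $u$ of order at most two therefore lie in $H_0^1$. In particular $Au\in L^2$, and the following computation is justified:
$$(Au,\Delta u)=(Du,D\Delta u)=\|\nabla Du\|^2+(w,(\Delta\hat\nu)u)-2(w,\nabla\hat\nu\cdot\nabla u). \tag{14}$$

The function $\Delta\hat\nu$ need not stay bounded as $\delta\to0$, but its large part has a favourable sign. Indeed,
$$\Delta\hat\nu=\frac\gamma{\hat\nu}\Delta\gamma-\frac{\delta^2}{\hat\nu^3}|\nabla\gamma|^2\le\|\Delta\gamma\|_\infty ,$$
while for a.e. $y$, integration by parts gives
$$\operatorname{Re}\int_0^\infty w\bar u\,dt=-\hat\nu\int_0^\infty\frac{|u|^2}{t^2}dt\le0 .$$
Therefore $\operatorname{Re}(w,(\Delta\hat\nu)u)\ge\|\Delta\gamma\|_\infty\operatorname{Re}(w,u)$. Also $|\nabla\hat\nu|\le|\nabla\gamma|$. Now (13) and (14) give $\operatorname{Re}(Au,\Delta u)\ge-C\|Au\|\|F\|$. Expanding $\|Au+\Delta u\|^2=\|F-u\|^2$ yields $\|\Delta u\|\le C\|F\|$, with $C$ independent of $\delta$.

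**Step 3: the limit.** Return to the original $\nu$. As $\delta\to0$, a subsequence of $u_\delta$ converges weakly in $\mathcal Q$. The limit $u$ solves $(A+\Delta+1)u=F$ in distributions, so $u=(P_0+1)^{-1}F$, and $\|\Delta u\|\le C\|F\|$. By density this holds for all $F\in L^2$. The equation then bounds $Au$, and (13) bounds $t^{-1}Du$. ∎

We now return to $\mathcal L$. Write $\mathcal L=\mathcal R+\mathcal T+V$, where $\mathcal R=-\rho^{-1}\partial_t\rho\,\partial_t$ and $\mathcal T$ is the tangential part. Put $\Delta_t=-\operatorname{div}(h_t^{-1}d_y\,\cdot)$. By (1), for $t\le\frac12$,
$$\rho^{1/2}\mathcal R\rho^{-1/2}=A+O(\ell),\qquad\rho^{1/2}\mathcal T\rho^{-1/2}=\Delta_t+O(\ell^2), \tag{15}$$
where the errors are real multiplication operators. Thus $\rho^{1/2}\mathcal L\rho^{-1/2}=A+\Delta+B$, with $B=\Delta_t-\Delta+O(\ell^2)$. The operator $B$ is symmetric and contains no $t$-derivatives.

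Multiply $B$ by a cutoff in $t$ that equals $1$ on $(0,2t_0]$ and is supported in $(0,3t_0]$. By Proposition 6, (12) and elliptic regularity on $Y$, its operator and form bounds relative to $P_0+1$ tend to $0$ with $t_0$. Fix a small $t_0$. By the Kato–Rellich theorem, the perturbed operator is self-adjoint on $\mathcal D$. Its form on $C_c^\infty(Z)$ has closure with domain $\mathcal Q\supset\mathcal D$, so it is the Friedrichs extension. Consequently, for functions supported in $\{t\le t_0\}$,
$$f\in D_F\iff\rho^{1/2}f\in\mathcal D,\qquad\text{with equivalent norms.} \tag{16}$$

Fix a smooth cutoff $\theta(t)$ equal to $1$ near $0$ and supported in $\{t\le t_0\}$. By interior elliptic regularity, multiplication by $1-\theta$ is bounded from $D_{\max}$ to $D_{\min}$.

## 4. Proof of Theorem 1

### 4.1 The trace lies in $\mathcal N$

Let $f\in D_F$, and put
$$u=\theta\rho^{1/2}f\in\mathcal D,\qquad v=t^{-1/2-\nu}u,\qquad w=t^{-1}Du .$$
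Then $v'=t^{\sigma-1/2}w$. So $a=\lim_{t\to0}v=\tau_Nf$ exists a.e. on $\Omega$. Since $v(1)=0$, Cauchy–Schwarz and (4) give, a.e. on $\Omega$,
$$2\sigma|a|^2\le\int_0^1|w|^2dt,\qquad\sigma^2\int_0^1t^{-2\sigma}|v-a|^2\frac{dt}t\le\int_0^1|w|^2dt. \tag{17}$$
The first inequality bounds $\int_\Omega\kappa|a|^2$.

To bound $[\kappa a]$, apply (9) with $G=\kappa a$ and $G_t=\kappa_tt^{-1/2-\nu_t}u(t)$. The difference $G-\kappa v$ vanishes off $\Omega$ and is controlled on $\Omega$ by (17). By (11),
$$t^{-1/2-\sigma}|\kappa v-G_t|\lesssim\ell t^{-3/4}|u|,\qquad t^{3/2-\sigma}|\Delta G_t|\lesssim|\Delta u|+\ell|\nabla u|+\ell^2\Xi|u| .$$
We bound the right sides in $L^2(dt\,dy)$. The terms $\ell t^{-3/4}u$ and $\Delta u$ are covered by (12) and Proposition 6. So is $\ell\nabla u$, since $\|\ell\nabla u\|^2=(\Delta u,\ell^2u)$. For the last term, Lemma 5, interpolation and Young's inequality give
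$$\ell^4\|\Xi u\|_Y^2\lesssim\ell^4t^{-5/4}\|u\|_Y^{3/2}\|u\|_{H^2(Y)}^{1/2}\lesssim\ell^{16/3}t^{-5/3}\|u\|_Y^2+\|u\|_{H^2(Y)}^2 .$$
Its integral in $t$ is again controlled by (12) and Proposition 6. Hence $\|a\|_{\mathcal N}\lesssim\|u\|_{\mathcal D}\lesssim\|f\|_{D_F}$.

### 4.2 The kernel

By continuity, $D_{\min}\subset\ker\tau_N$.

Suppose $a=0$. The function $U=t^{-3/2}u=t^{-\sigma}v$ satisfies $\partial_\ell U=\sigma U-t^{1/2}w$. Therefore
$$\partial_\ell|U|\le\sigma_+|U|+|t^{1/2}w| .$$
By (17), the right side has $L^2(d\ell)$-norm at most $2\|w(\cdot,y)\|_{L^2(dt)}$ for a.e. $y\in Y$, whatever the sign of $\sigma(y)$. Since $U=0$ at $\ell=0$, inequality (5) gives $\|u/(t^2\ell)\|\le4\|w\|$.

Finally, suppose $u/(t^2\ell)\in L^2$. The commutator of the conjugated operator with $\chi_n$ is $[-\partial_t^2,\chi_n]$. By (6),
$$|2\chi_n'u'+\chi_n''u|\lesssim\mathbf 1_{\{\ell\ge n\}}\Big(|w|+\frac{|u|}{t^2\ell}\Big),$$
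which tends to $0$ in $L^2$. Thus $\chi_n\theta f\to\theta f$ in graph norm. Each $\chi_n\theta f$ is an $H^2$ function with compact support in $M^\circ$, so $f\in D_{\min}$. This proves both descriptions of the kernel.

### 4.3 Surjectivity

Let $\|a\|_{\mathcal N}=1$ and $G=\kappa a$. Then $\int_\Omega|G|^2/\kappa+[G]^2=1$ and $\|G\|_Y\le1$.

**A lifting with the right normal behaviour.** On all of $(0,1)\times Y$, put
$$v=2\int_t^1(t/s)^{2\kappa}S_sG\,\frac{ds}s,\qquad\tilde u=t^{1/2+\nu}v .$$
Then
$$\kappa v-G=-t^{2\kappa}G+2\kappa\int_t^1(t/s)^{2\kappa}(S_sG-G)\frac{ds}s .$$
Both sides vanish off $\Omega$. On $\Omega$ we have $2\kappa-\sigma\ge\kappa$. So direct integration of the first term, and (4) for the second, give
$$\int_0^1\|t^{-\sigma}(\kappa v-G)\|_Y^2\frac{dt}t\lesssim\int_\Omega\frac{|G|^2}\kappa+[G]^2=1. \tag{18}$$
Differentiation gives
$$tv'=2(\kappa v-G)+2(G-S_tG),\qquad(t\partial_t)^2v=2\kappa\,tv'+4t^2\Delta S_tG,$$
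$$t^{-1}D\tilde u=t^{-1/2-\sigma}\,tv',\qquad A\tilde u=-t^{-1/2-\sigma}\big((t\partial_t)^2v+2\nu\,tv'\big).$$
By (18) and (10), $\|D\tilde u\|+\|A\tilde u\|\lesssim1$.

**Smoothing the corners.** For $t\le\frac12$, put
$$u=2\int_t^1K\,S_sG\,\frac{ds}s,\qquad K(t,s,y)=t^{1/2+\nu_t}(t/s)^{2\kappa_t}.$$
By (11), the difference $K-t^{1/2+\nu}(t/s)^{2\kappa}$ and its first two $t\partial_t$-derivatives are $O(t^{1/2}\varepsilon\ell)$ for $t\le s\le1$. The same holds for its restriction to $s=t$. The operators $S_s$ and $t\partial_tS_t$ are uniformly bounded on $L^2(Y)$, so
$$\|(t\partial_t)^j(u-\tilde u)\|_Y\lesssim t^{7/4}\ell^2,\qquad j=0,1,2. \tag{19}$$
Since $t^{-1/4}\ell^2\in L^2(0,\frac12)$, we get $\|Du\|+\|Au\|\lesssim1$ on $\{t<\frac12\}$.

**Tangential derivatives.** Let $M_0,M_1,M_2$ denote $t^{1/2+\nu}\int_t^1|F_s|\,ds/s$ with $F_s=S_sG$, $\nabla S_sG$, $\Delta S_sG$ respectively. By (4) and (10),
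$$\|M_0\|_Y\le t^{1/2}\ell,\qquad\int_0^1\big(t^{-3/4}\|M_1\|_Y^2+\|M_2\|_Y^2\big)dt\lesssim1 .$$
We have $K\le t^{1/2+\nu}$, so (11) gives
$$|u|\le2M_0,\qquad|\Delta u|\lesssim M_2+\ell M_1+\ell^2\Xi M_0 .$$
Only the last term needs further argument. Since $|\nabla M_0|\lesssim\ell M_0+M_1$, Lemma 5 and Cauchy–Schwarz give
$$\int_0^{1/2}\ell^4\|\Xi M_0\|_Y^2dt\lesssim\int_0^{1/2}\big(\ell^7t^{-1/4}+\ell^5t^{-3/4}\|M_1\|_Y\big)dt\lesssim1 .$$
So $u$ and $\Delta u$, and hence $\nabla u$, are square integrable on $\{t<\frac12\}$.

It follows that $\theta u\in\mathcal D$, and $f=\rho^{-1/2}\theta u\in D_F$ by (16). By (18) and (19), $t^{-\sigma}(t^{-1/2-\nu}u-a)$ lies in $L^2(dt/t)$ for a.e. $y\in\Omega$. The limit $\tau_Nf$ exists, so it equals $a$. This proves (a).

### 4.4 The maximal domain

For $f\in D_{\max}$, the left side of (2) is a bounded antilinear functional of $\psi\in D_F$ that vanishes on $D_{\min}$. By (a), it defines $\tilde\tau_Df\in\mathcal N^*$, boundedly in $f$. It vanishes exactly when $f\in\operatorname{dom}\mathcal L_F^*=D_F$.

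Given $\xi\in\mathcal N^*$, define $f\in L^2$ by $(f,(\mathcal L_F-\lambda)\psi)=\langle\xi,\tau_N\psi\rangle$ for all $\psi\in D_F$. Testing with $\psi\in C_c^\infty(M^\circ)$ gives $\mathcal Lf=\lambda f$. Then (2) gives $\tilde\tau_Df=\xi$. This proves (b).

The decomposition $f=f_F+(f-f_F)$ shows that $D_{\max}=D_F\dotplus\ker(\mathcal L-\lambda)$. With (a) and (b), this gives the range and kernel in (c). Finally, by symmetry of $\mathcal L_F$,
$$(\mathcal Lf,\psi)-(f,\mathcal L\psi)=((\mathcal L-\lambda)f_F,\psi-\psi_F)-(f-f_F,(\mathcal L-\lambda)\psi_F).$$
Applying (2) to each term proves the Green identity. ∎

**Remark.** Near $Y$, the proof used only the conjugated form $A+\Delta_t+O(\ell^2)$. So Theorem 1 also holds for the Laplacian of any compact Riemannian manifold plus a real potential that equals $(\gamma(y)^2-\frac14)t^{-2}$ near the boundary and is bounded elsewhere. Here $t$ is the distance to the boundary and $\tau_Nu=\lim t^{-1/2-\nu}u$. For these wedge operators it removes the indicial hypothesis of [KM].

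## 5. Proof of Theorem 2

### 5.1 The weights

Let $t\le\frac12$, and put
$$m=\rho\phi^2,\qquad k=\int_t^1s^{-1-2\nu}ds\ \ge\ \ell .$$
The function $t^\gamma\int_t^1s^{-1-2\gamma}ds=\sinh(\gamma\ell)/\gamma$ is even in $\gamma$. Hence
$$t^{\gamma-\nu}\phi\asymp k,\qquad m\asymp t^{1+2\nu}k^2, \tag{20}$$
and both ratios tend to $1$ as $t\to0$. Since $t^{2\nu}k=\int_0^\ell e^{-2\nu z}dz$,
$$t^{1-2\nu}\lesssim m\lesssim\ell^2t^{1-2\nu},\qquad\text{and }m\asymp t^{1-2\nu}\text{ where }\nu\ge\tfrac12. \tag{21}$$
In particular, $\int_0^{1/2}m\,dt\asymp1/\kappa$ on $\Omega$, and this integral is infinite off $\Omega$.

Differentiating the definition of $\phi$ gives $\nabla\log\phi=2\bar\ell\,\nabla\gamma+O(1)$. Here $\bar\ell$ is the mean of $z\in[0,\ell]$ for a weight comparable to $e^{2\gamma z}$. Therefore
$$\nabla\log\phi=\begin{cases}O(\ell)&\text{everywhere},\\ O(1)&\text{where }\gamma\le-\frac12,\\ 2\ell\,\nabla\gamma+O(1)&\text{where }\gamma\ge\frac12.\end{cases} \tag{22}$$
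With (21), this gives $\int_0^{1/2}m(1+|\nabla\log\phi|^2)dt\lesssim\omega$ on $\Omega$. So for any $v(t,y)$, and any $g(y)$ vanishing off $\Omega$,
$$\iint m(1+|\nabla\log\phi|^2)|v|^2\lesssim\int_\Omega\omega|g|^2+\iint t^{-1-2\nu}|v-g|^2. \tag{23}$$
Unmarked double integrals in this section are over $(0,\frac12)\times Y$ with measure $dt\,dy$.

### 5.2 The trace lies in $\mathcal E$

Let $\|f\|_{\mathcal H}=1$ and $v=f/\phi$. With $k$ as the variable, $\int m|v'|^2dt\asymp\int k^2|\partial_kv|^2dk$. So $g=\lim_{t\to0}v$ exists for a.e. $y$. Cauchy–Schwarz and (5) give
$$k(t)|v(t)-g|^2+\int_0^{1/2}s^{-1-2\nu}|v(s)-g|^2ds\lesssim\int_0^{1/2}m|v'|^2ds. \tag{24}$$
Since $m\lesssim t^{-1-2\nu}$, it follows that $\iint m|g|^2\lesssim1$. Hence $g=0$ a.e. off $\Omega$, and $\int_\Omega|g|^2/\kappa\lesssim1$.

**The second term of $\omega$.** This term matters only where $\frac34<\gamma<1$. Put
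$$\Sigma=\{(\ell,y):\tfrac12<\gamma<1,\ 1<\sigma\ell<2\},\qquad X=\nabla v+2\ell v\nabla\gamma .$$
On $\Sigma$ we have $X=\phi^{-1}\nabla f+O(|v|)$ by (22). Also $m\,dt\asymp d\ell$ and $t^{-1-2\nu}dt\gtrsim\ell^4d\ell$ there. Thus
$$\int_\Sigma\big(|X|^2+|v|^2+\ell^4|v-g|^2\big)d\ell\,dy\lesssim1. \tag{25}$$

Choose a real $\eta\in C_c^\infty(1,2)$ with $\int\eta=0$ and $\int z\eta(z)dz=1$. Choose $\zeta_\delta\in C_c^\infty(\delta,\frac12)$ with values in $[0,1]$, equal to $1$ on $[2\delta,\frac14]$, and with $|\sigma\,\partial_\sigma\zeta_\delta|\lesssim1$ uniformly in $\delta$. Put
$$J=\mathbf 1_{\{\gamma>0\}}\,\zeta_\delta(\sigma)\,\sigma^{-1}\eta(\sigma\ell),\qquad I_\delta=\int_{\gamma>0}\zeta_\delta(\sigma)\frac{|\nabla\gamma|^2}{\sigma^3}|g|^2dy<\infty .$$
The function $J$ is smooth with compact support in $\Sigma$. Integration by parts in $y$ gives
$$\int_\Sigma J\operatorname{Re}(\bar v\,\nabla\gamma\cdot X)\,d\ell\,dy=\int_\Sigma\Psi|v|^2\,d\ell\,dy,\qquad\Psi=2\ell J|\nabla\gamma|^2-\tfrac12\operatorname{div}(J\nabla\gamma). \tag{26}$$

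Since $\int J\,d\ell=0$ for every $y$, the divergence term has zero integral in $\ell$. Hence $\int_\Sigma\Psi|g|^2=2I_\delta$. Moreover $|\Psi|\lesssim\ell^2$ and $\big||v|^2-|g|^2\big|\le|v-g|(2|v|+|v-g|)$. By (25), the right side of (26) is therefore $2I_\delta+O(1)$.

We also have $|J|\lesssim\ell$ and $\int J^2d\ell\lesssim\zeta_\delta\sigma^{-3}$. By (25) and Cauchy–Schwarz, the left side of (26) is $O(1+I_\delta^{1/2})$. So $I_\delta\lesssim1$. Letting $\delta\to0$ proves $\int_\Omega\omega|g|^2\lesssim1$.

**The double integral.** By (23), (24) and $\nabla v=\phi^{-1}\nabla f-v\nabla\log\phi$, we now have $\iint m|\nabla v|^2\lesssim1$.

For small $t$, cover $Y$ by balls of radius $t$ whose doubles have bounded overlap. By (8), $t^{-2\nu}$ is comparable to a constant on each double. Poincaré's inequality for $v(t,\cdot)$ on the doubles gives
$$t^{-d}\iint_{R(y,y')<t}t^{-2\nu(y)}|g(y)-g(y')|^2dy\,dy'\lesssim\int_Yt^{-2\nu}\big(|v-g|^2+t^2|\nabla v|^2\big)dy .$$
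Integrate against $dt/t$. The right side is bounded, by (21) and (24). By Fubini, the left side controls the part of the double integral in $\|g\|_{\mathcal E}^2$ near the diagonal. The remaining part is $O(\|g\|_Y^2)$. Hence $\|g\|_{\mathcal E}\lesssim1$.

**The kernel.** If $g=0$, then (6), (21) and (24) give
$$\iint m|\chi_n'v|^2\lesssim\iint\mathbf 1_{\{\ell\ge n\}}t^{-1-2\nu}|v|^2\to0 .$$
So $\chi_nf\to f$ in $\mathcal H$, and mollification puts $f$ in the closure of $C_c^\infty(M^\circ)$. The converse follows from continuity of $\tau_D$.

### 5.3 Surjectivity

Let $\|g\|_{\mathcal E}=1$. We have $S_t1=1$ and $\int_0^1t^{-1-d-2\nu}e^{-R^2/(Ct^2)}dt\lesssim R^{-d-2\nu}$. So (7) and Cauchy–Schwarz give
$$\int_0^1\!\!\int_Yt^{-1-2\nu}\big(|S_tg-g|^2+t^2|\nabla S_tg|^2\big)dy\,dt\lesssim1. \tag{27}$$
Define
$$v=\frac1k\int_t^1s^{-1-2\nu}S_sg\,ds,\qquad E=\frac1k\int_t^1s^{-1-2\nu}|S_sg-g|\,ds\ \ge\ |v-g| .$$
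By (5) in the variable $k$ and by (27), $\iint t^{-1-2\nu}E^2\lesssim1$. Since $v'=t^{-1-2\nu}k^{-1}(v-S_tg)$, (20) gives $\iint m|v'|^2\lesssim1$.

The averaging density $s^{-1-2\nu}/k$ has integral one, and its logarithmic $y$-gradient is $O(\ell)$. Hence
$$|\nabla v|\lesssim\frac1k\int_t^1s^{-1-2\nu}|\nabla S_sg|\,ds+\ell E .$$
The first term, multiplied by $(tm)^{1/2}$, is comparable to $\int_t^1(t/s)^{1+\nu}s^{1-\nu}|\nabla S_sg|\,ds/s$. It is controlled by (4) and (27). For the second term use $m\ell^2\lesssim t^{-1-2\nu}$. Thus $\iint m|\nabla v|^2\lesssim1$.

Together with (23), these bounds show that $f=\theta\phi v$ satisfies $\|f\|_{\mathcal H}\lesssim1$. Its trace is $g$, because $\int t^{-1-2\nu}|v-g|^2dt<\infty$ for a.e. $y$. This proves (a).

### 5.4 Green's identity and the Dirichlet-to-Neumann map

The ordinary trace inequality at $t=\frac12$ gives $\mathfrak t[f]-\lambda_0\|f\|^2\asymp\|f\|_{\mathcal H}^2$ for each sufficiently negative $\lambda_0$. Since $(\rho\phi')'=0$,
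$$m|(f/\phi)'|^2=\rho|f'|^2-(\rho\phi'\phi^{-1}|f|^2)' .$$
So $\mathfrak t[f,\psi]$ is the usual form of $\mathcal L$ whenever $\psi$ has compact support in $M^\circ$. By (a), $\ker\tau_D$ is the Friedrichs form domain, and $D_F=\mathcal W\cap\ker\tau_D$.

For $f\in\mathcal W$, the functional $\psi\mapsto(\mathcal Lf,\psi)-\mathfrak t[f,\psi]$ vanishes on $\ker\tau_D$. Hence (3) defines a bounded map $\mathcal W\to\mathcal E^*$. This map is onto: given $\xi\in\mathcal E^*$, solve $\mathfrak t[f,\psi]-\lambda_0(f,\psi)=-\langle\xi,\tau_D\psi\rangle$ for $f\in\mathcal H$ by the Riesz theorem.

We check that on $D_F$ this map is the pointwise trace of Theorem 1. Let $f\in D_F$. By Proposition 6, (12), (15) and (16), both $\mathcal Rf$ and $\mathcal Tf$ are in $L^2(\mu)$ near $Y$. We may assume that $\psi$ is supported near $Y$. Put $v=f/\phi$ and $z=\psi/\phi$, so that $-(mv')'=\rho\phi\,\mathcal Rf$. Integrating by parts separately in $y$ and in $t$ gives
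$$(\mathcal Lf,\psi)-\mathfrak t[f,\psi]=\int_Y\lim_{t\to0}(mv'\bar z)\,dy,$$
where the limit exists for a.e. $y$. There are two cases.

- Off $\Omega$ we have $\tau_D\psi=0$. By (21) and (24), $mv'\bar z/(t\ell)$ is integrable near $t=0$. Since $1/(t\ell)$ is not, the limit is zero.
- On $\Omega$ we have $\phi\in L^2(\rho\,dt)$, so $a=\lim mv'$ exists. Since $v(0)=0$, (20) gives $v=(a+o(1))/k$ and $t^{\gamma-\nu}f\to a$. The limit is therefore $\tau_Nf\,\overline{\tau_D\psi}$, with $\tau_N$ as in Theorem 1.

So the two definitions of $\tau_N$ agree. Comparing (2) with (3) then gives $\tilde\tau_D=\tau_D$ on $\mathcal W$.

Given $g\in\mathcal E$, let $f_0$ minimise $\mathfrak t[f]-\lambda_0\|f\|^2$ subject to $\tau_Df=g$. Then $\mathcal Lf_0=\lambda_0f_0$. By (3) and (a),
$$-\langle\tau_Nf_0,g\rangle=\mathfrak t[f_0]-\lambda_0\|f_0\|^2\asymp\|g\|_{\mathcal E}^2 .$$
For general $\lambda$, take $f=f_0+(\lambda-\lambda_0)(\mathcal L_F-\lambda)^{-1}f_0$. Uniqueness follows from $\mathcal W\cap\ker\tau_D=D_F$. This proves (c).

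Finally, $\mathcal W$ contains $D_F$, and $\tau_D\mathcal W=\mathcal E$ is dense in $\mathcal N^*\cong D_{\max}/D_F$. So $\mathcal W$ is dense in $D_{\max}$, which completes (b). ∎

## 6. Proof of Corollary 3

(i) By Theorem 1, $D_{\min}=D_{\max}$ exactly when $\mathcal N=\{0\}$. Since $C_c^\infty(\Omega)\subset\mathcal N$, this means $\Omega=\emptyset$.

(ii) Average the pointwise bound in (24) over $t\in(\delta,2\delta)$ and use $k\ge\ell$. For small $\delta$ this gives
$$\|\tau_Df\|_Y^2\le \frac{C}{|\log\delta|}\|f\|_{\mathcal H}^2+C_\delta\|f\|^2 .$$
So $\mathfrak t[f]+(\Theta\tau_Df,\tau_Df)$ is closed and semibounded on $\mathcal H$. By (3), its operator has the stated domain.

(iii) By Theorem 2(c) and the min–max principle, we may replace the form by $\|g\|_{\mathcal E}^2$. By (27) and the spectral theorem,
$$\|g\|_{\mathcal E}^2\gtrsim\begin{cases}(\log(2+\Delta)g,g)&\text{if }\nu_*=0,\\ ((1+\Delta)^{\nu_*}g,g)&\text{if }\nu_*>0.\end{cases}$$
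Weyl's law for $\Delta$ gives discreteness and the lower bounds.

For the upper bounds, let $j$ be large. Let $B_j\subset\Omega$ be the ball of radius $1/\log j$ about a minimum point of $\nu$. On $B_j$ we have $\omega\lesssim1$ and $\nu\le\alpha_j:=\nu_*+C/\log j$.

The space $H_0^1(B_j)$ has a $j$-dimensional subspace, spanned by disjointly supported bumps, on which $\|\nabla g\|_Y\le N_j\|g\|_Y$ with $N_j\asymp j^{1/d}\log j$. By (8), $R^{\nu(y)}\asymp R^{\nu(y')}$. The usual $L^2$ estimate for differences therefore gives, on this subspace,
$$\|g\|_{\mathcal E}^2\lesssim\|g\|_Y^2\int_0^1\min(1,N_js)^2\,s^{-1-2\alpha_j}\,ds .$$
Since $N_j^{\alpha_j-\nu_*}\lesssim1$, the integral is $O(\log N_j)$ if $\nu_*=0$ and $O(N_j^{2\nu_*})$ otherwise. The min–max principle finishes the proof. ∎
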